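# The singular locus of minimal regular Hessenberg varieties, and tangent cones of Peterson varieties

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a complex semisimple group of rank $r$. Fix a Borel subgroup $B$ and a Cartan subalgebra $\mathfrak t\subset\mathfrak b$, with roots $\Phi$, simple roots $\Delta$, root vectors $E_\gamma$ and Weyl group $W$. For a regular element $X\in\mathfrak g$ put
$$H=\mathfrak b\oplus\bigoplus_{\alpha\in\Delta}\mathfrak g_{-\alpha},\qquad \operatorname{Hess}(X)=\{gB:\operatorname{Ad}(g^{-1})X\in H\}.$$
For nilpotent $X$ this is the Peterson variety, written $\mathrm{Pet}_n$ when $G=SL_n$.

### Previous results

- Kostant [K96] proved that $\mathrm{Pet}_n$ is not normal for $n\ge4$.
- The main theorem of Insko and Yong [IY, Theorem 1.4] determines the singular locus of $\mathrm{Pet}_n$. They conjectured that all its tangent cones are Cohen–Macaulay [IY, Conjecture 6.7].
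- For regular nilpotent $X$ in type A and general Hessenberg spaces, Abe and Insko [AI] determined the singular permutation flags and characterized normality.
- Insko, Precup and Woo [IPW] determined the singular locus of the Peterson variety in all types. For arbitrary regular $X$ they determined which of the finitely many Weyl flags $\dot wB$ are singular on $\operatorname{Hess}(X)$. They state in §7 that describing the full singular locus is an open problem unless $X$ is semisimple or nilpotent.

We solve this problem for every regular $X$ in every type. We then refine the Insko–Yong theorem numerically and disprove their Cohen–Macaulay conjecture.

### The singular locus

After conjugation, $X=S+N$, where $S\in\mathfrak t$, the roots vanishing on $S$ have a base $I\subset\Delta$, and $N=\sum_{\beta\in I}E_\beta$. For $J\subset\Delta$ let $P_J$ be the standard parabolic subgroup, with Lie algebra $\mathfrak p_J=\mathfrak l_J\oplus\mathfrak u_J$.

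Let $v\in W$ be minimal in $W_IvW_J$, that is, $vJ>0$ and $v^{-1}I>0$. Let $\mathcal S(J,v)$ be the set of $gB\in\operatorname{Hess}(X)$ such that $g\in\dot vP_J$ and the $\mathfrak g_{-\alpha}$-component of $\operatorname{Ad}(g^{-1})X$ is nonzero for every $\alpha\in J$. By Lemma 5, these sets partition $\operatorname{Hess}(X)$ into irreducible strata, with $\dim\mathcal S(J,v)=|J|$.

The *shape* of a root $\sum c_\alpha\alpha$ is $\sum_{\alpha\notin J}c_\alpha\alpha$. The *label* of a node $\beta\in I$ is the shape of $v^{-1}\beta$. A node is *marked* if its label is nonzero.

**Theorem 1.** A point of $\mathcal S(J,v)$ is a smooth point of $\operatorname{Hess}(X)$ if and only if both of the following hold.

**(a)** The labels of the marked nodes are pairwise distinct simple roots.

**(b)** Each connected component of $I$ has at most one marked node. If it has one, then it is of type $A_m$ with an end node marked, or of type $B_m$ ($m\ge2$) with its long end node marked.

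The case $I=\Delta$ recovers the results of [IY] and [IPW] on Peterson varieties.

**Corollary 2.** Let $G=SL_n$ and $F_\bullet\in\operatorname{Hess}(X)$. Let $0=V_0\subsetneq\dots\subsetneq V_k=\mathbb C^n$ be the $X$-stable members of $F_\bullet$, and let $A_i$ be the characteristic polynomial of $X$ on $V_i/V_{i-1}$. Then $F_\bullet$ is a smooth point if and only if
$$\deg\gcd(A_i,A_{i+1})\le1\ \text{ for all }i,\qquad \gcd(A_i,A_j)=1\ \text{ for all }j\ge i+2 .$$

For $G$ simple, Theorem 1 also shows that $\operatorname{Hess}(X)$ is normal exactly when

- $I=\emptyset$; or
- $G$ has type A and $I$ has type $A_1$ or $A_2$; or
- $G$ has type $B_r$ and $I$ consists of the short simple root.

Divisors on the type A varieties are studied in the recent preprint [AZ], whose full text I have not seen. I make no priority claim for the type A case of this normality statement.

### Local invariants of $\mathrm{Pet}_n$

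Identify $\mathbb C^n$ with $\mathbb C[t]/(t^n)$ and $N$ with multiplication by $t$. By [IY, Lemma 4.2], $\mathrm{Pet}_n$ is a disjoint union of cells indexed by the compositions $(n_1,\dots,n_k)$ of $n$. Put $s_i=n_1+\dots+n_i$. A point of the cell is given by units $u_i\in1+t\mathbb C[t]$, defined modulo $t^{n_i}$. It is the flag of the lexicographically ordered basis
$$b_{i,a}=t^{\,n-s_i+a}u_i\qquad(1\le i\le k,\ 0\le a<n_i).\tag{1}$$
The permutation flag of the cell has all $u_i=1$.

**Theorem 3.** **(a)** Let $M=\max n_i$. Let $C$ be the matrix with entries
$$C_{ij}=[t^{\,n_i+n_{i+1}-1-j}]\,(u_{i+1}/u_i)\qquad(1\le i<k,\ M\le j<n),$$
where $[t^m]$ extracts a coefficient. The tangent space of $\mathrm{Pet}_n$ at the point (1) has dimension $2n-1-M-\operatorname{rank}C$.

**(b)** For $0<k<n$, the Hilbert–Samuel multiplicity at every point of the cell $(k,n-k)$ is
$$\frac1n\sum_{E\subset\mu_n,\ |E|=k}\ \min\Big\{j\ge1:\sum_{\zeta\in E}\zeta^j\ne0\Big\},$$
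where $\mu_n$ is the group of $n$-th roots of unity. At every point of the cell $(1,n-2,1)$ it is $2$.

The irreducible components of the singular locus are the closures of the cells $(k,n-k)$ with $2\le k\le n-2$ and of the cell $(1,n-2,1)$. So (b) gives the multiplicity along every component.

**Theorem 4.** For every $n\ge13$, $\mathrm{Pet}_n$ has a tangent cone that is not Cohen–Macaulay. This occurs at the permutation flag of the cell $(3,1,n-4)$ if $n$ is odd, and of the cell $(3,1,n-5,1)$ if $n$ is even.

Section 3 also answers two questions of [IY] negatively: the $h$-polynomial of the tangent cone need not be constant on cells, and need not be log-concave. We do not settle the conjectured nonnegativity or semicontinuity of its coefficients.

### Results used

**(F1)** The zero scheme of the section of $G\times_B(\mathfrak g/H)$ defined by $X$ is reduced and irreducible of dimension $r$ [P, AFZ]. In particular, $\operatorname{Hess}(X)$ is a local complete intersection.

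**(F2)** In a reductive Lie algebra, let $f$ be a sum of nonzero root vectors, one for each negative simple root. Every regular element is conjugate into $f+\mathfrak b$. Two elements of $f+\mathfrak b$ on which all invariant polynomials agree are conjugate under the unipotent radical of $B$ [K78, §1].

**(F3)** Two roots with the same length and the same nonzero shape are $W_J$-conjugate [ABS, Lemma 1].

**(F4)** If $F(t,y)$ is a holomorphic germ with $F(t,0)=t^n\cdot\text{unit}$, then $F$ is a monic polynomial of degree $n$ in a suitable fibre coordinate $\tau(t,y)$. This is the versality of the standard unfolding of $t^n$ [AGV, §8].

## 2. Proof of Theorem 1

Fix $gB\in\operatorname{Hess}(X)$ and put $Y=\operatorname{Ad}(g^{-1})X$. Let $J$ be the set of $\alpha\in\Delta$ for which the $\mathfrak g_{-\alpha}$-component of $Y$ is nonzero, and let $f$ be the sum of these components. The set $J$ depends only on $gB$. We have $Y\in\mathfrak p_J$, and its image $\bar Y\in\mathfrak l_J$ lies in $f+(\mathfrak b\cap\mathfrak l_J)$.

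**Lemma 5.** The sets $\mathcal S(J,v)$ partition $\operatorname{Hess}(X)$. Each is nonempty, locally closed and irreducible of dimension $|J|$.

*Proof.* The parabolic subalgebra $\mathfrak q=\operatorname{Ad}(g)\mathfrak p_J$ contains $X$, hence also $S$ and $N$. So $\mathfrak q\cap\mathfrak g^S$ is a parabolic subalgebra of the centralizer $\mathfrak g^S$, and it contains $N$. As $N$ is regular nilpotent in $\mathfrak g^S$, the only Borel subalgebra of $\mathfrak g^S$ containing it is $\mathfrak b\cap\mathfrak g^S$. Thus $\mathfrak q\supset\mathfrak b\cap\mathfrak g^S\supset\mathfrak t$.

Hence $g\in\dot vP_J$ for a unique $v$ with $vJ>0$. We have $v^{-1}I\subset\Phi^+\cup\Phi_J$ and $v\Phi_J^-<0$, so $v^{-1}I>0$. This gives the partition.

Conversely, given $(J,v)$, the image of $\operatorname{Ad}(\dot v^{-1})X$ in $\mathfrak l_J$ is regular. Indeed, the roots $v^{-1}\beta$ with $\beta$ unmarked form a base of $v^{-1}\Phi_I\cap\Phi_J$. The set $\mathcal S(J,v)$ is isomorphic to an open subset of the Hessenberg variety of this image in $P_J/B$, and it is nonempty by (F2). Now apply (F1). ∎

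For $\alpha\in\Delta\setminus J$ let $\ell_\alpha:\mathfrak u_J\to\mathbb C$ be the coefficient of $E_\alpha$. Put $\ell=(\ell_\alpha)_\alpha$. The next proof starts from the standard transversality computation, familiar from the regular semisimple case [DPS].

**Lemma 6.** $\dim T_{gB}\operatorname{Hess}(X)=r+\dim\ker\big(\ell|_{\mathfrak g^Y\cap\mathfrak u_J}\big)$.

*Proof.* By (F1), the tangent space is the kernel of $\operatorname{ad}Y:\mathfrak g/\mathfrak b\to\mathfrak g/H$. The dimensions of source and target differ by $r$. Under the Killing form, the cokernel is dual to $\mathfrak g^Y\cap H^\perp$. Here $H^\perp$ is the sum of the nonsimple positive root spaces.

It remains to show that every $Z\in\mathfrak g^Y\cap H^\perp$ lies in $\mathfrak u_J$. Its image $\bar Z\in\mathfrak l_J$ commutes with $\bar Y$. If $\bar Z\ne0$, its component of lowest height commutes with the principal nilpotent $f$ of $\mathfrak l_J$. This is impossible, since by $\mathfrak{sl}_2$-theory $\operatorname{ad}f$ is injective in positive heights. ∎

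Let $M_\alpha$ be the quotient of $\mathfrak u_J$ by the root spaces of shape different from $\alpha$. It is a $P_J$-module on which $\mathfrak u_J$ acts trivially, and $\ell_\alpha$ factors through it.

**Lemma 7.** If $Y$ has a nonzero kernel on $M_\alpha$, then $\ell_\alpha$ does not vanish identically on that kernel.

*Proof.* The unipotent radical of $B$ preserves the functional $\ell_\alpha$. So by (F2) we may replace $\bar Y$ by $f+s$, where $s\in\mathfrak t$ can be chosen freely in a certain $W_J$-orbit. The eigenvalues of $f+s$ on $M_\alpha$ are the numbers $\gamma(s)$ with $\gamma$ of shape $\alpha$. Hence $\gamma(s)=0$ for some such $\gamma$.

Move the pair $(s,\gamma)$ by $W_J$ so that $(\gamma,\beta)\le0$ for all $\beta\in J$. Then $(\gamma,\gamma)\le(\gamma,\alpha)$. So either $\gamma=\alpha$, or $\gamma$ is short and $\alpha$ is long.

In the second case, let $\alpha=\beta_0,\beta_1,\dots,\beta_k$ be the path in the Dynkin diagram from $\alpha$ to the nearest short simple root. It lies in the support of $\gamma$, so $\beta_1,\dots,\beta_k\in J$. The root $\beta_0+\dots+\beta_k$ is short of shape $\alpha$, so by (F3) we may assume it equals $\gamma$. In the first case take $k=0$ and $\beta_0=\alpha$.

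Put $\gamma_i=\beta_0+\dots+\beta_i$. Since roots have connected support, we can scale the root vectors so that $fE_{\gamma_i}=E_{\gamma_{i-1}}$ for $i>0$, and $fE_{\gamma_0}=0$. Define $z_0=1$ and $z_{i+1}=-\gamma_i(s)z_i$. As $\gamma_k(s)=0$, the vector $z=\sum_{i=0}^kz_iE_{\gamma_i}$ is killed by $f+s$. It satisfies $\ell_\alpha(z)=1$. ∎

*Proof of Theorem 1.* Write $g=\dot vp$ with $p\in P_J$. Let $X'=S'+N'$ be the conjugate of $X$ by $\dot v^{-1}$, so that $Y=\operatorname{Ad}(p^{-1})X'$.

For a component $\Psi$ of $I$, let $\theta_\Psi$ be the highest root of the root system with base $v^{-1}\Psi$. Let $\mathfrak u_\Psi$ be the sum of its positive root spaces of nonzero shape. Then
$$\mathfrak g^{X'}\cap\mathfrak u_J=\bigoplus_\Psi K_\Psi,\qquad K_\Psi=\ker(\operatorname{ad}N'|_{\mathfrak u_\Psi}).$$
If $\Psi$ has no marked node, then $K_\Psi=0$. Otherwise $E_{\theta_\Psi}\in K_\Psi$.

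Put $\ell'=\ell\circ\operatorname{Ad}(p^{-1})$. By Lemma 6, $gB$ is smooth if and only if $\ell'$ is injective on $\bigoplus K_\Psi$. Note that $\ell'_\alpha$ kills every root space of $\mathfrak u_J$ whose shape is not $\alpha$.

*Necessity.* Suppose $\ell'$ is injective, and let $\Psi$ have a marked node. Then the shape of $\theta_\Psi$ is a simple root $\alpha(\Psi)$. So $\Psi$ has exactly one marked node, this node has coefficient $1$ in $\theta_\Psi$, and its label is $\alpha(\Psi)$. All roots of $\mathfrak u_\Psi$ then have shape $\alpha(\Psi)$.

Thus the single functional $\ell'_\alpha$ is injective on $\bigoplus_{\alpha(\Psi)=\alpha}K_\Psi$. This proves (a) and shows that $\dim K_\Psi=1$.

So $\operatorname{ad}N'$ has one Jordan block on $\mathfrak u_\Psi$. It raises the height relative to $v^{-1}\Psi$ by one, whence $\dim\mathfrak u_\Psi\le\operatorname{ht}\theta_\Psi$. The nodes of coefficient $1$ give the following values.

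| Type of $\Psi$ | $\dim\mathfrak u_\Psi$ | $\operatorname{ht}\theta_\Psi$ |
|---|---|---|
| $A_m$, node $j$ | $j(m+1-j)$ | $m$ |
| $B_m$, long end node | $2m-1$ | $2m-1$ |
| $C_m$, $m\ge3$ | $m(m+1)/2$ | $2m-1$ |
| $D_m$, $m\ge4$ | $2m-2$ or $m(m-1)/2$ | $2m-3$ |
| $E_6$ | $16$ | $11$ |
| $E_7$ | $27$ | $17$ |

Only the cases listed in (b) satisfy the inequality.

*Sufficiency.* Assume (a) and (b), and let $\Psi$ have a marked node with label $\alpha$. The roots of $\mathfrak u_\Psi$ form a chain with one root of each height, so $K_\Psi=\mathbb CE_{\theta_\Psi}$. By (a), the kernel of $S'$ on $M_\alpha$ is the image of $\mathfrak u_\Psi$. Hence the kernel of $X'$ on $M_\alpha$ is spanned by $E_{\theta_\Psi}$, and that of $Y$ by $\operatorname{Ad}(p^{-1})E_{\theta_\Psi}$.

Lemma 7 now gives $\ell'_\alpha(E_{\theta_\Psi})\ne0$. The other components of $\ell'(E_{\theta_\Psi})$ vanish. Since the labels are distinct, $\ell'$ is injective. ∎

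*Proof of Corollary 2.* The components of $I$ correspond to the repeated eigenvalues $\lambda$. If $\lambda$ is a root of exactly $A_{i_1},\dots,A_{i_m}$, with $i_1<\dots<i_m$, then its component has $m-1$ marked nodes. Their labels have heights $i_2-i_1,\dots,i_m-i_{m-1}$.

So (a) and (b) require three things. Each eigenvalue occurs in one $A_i$ or in two consecutive ones. In the latter case it is a simple root of at least one of the two. No consecutive pair shares two distinct eigenvalues. Together these are the stated conditions. ∎

*Proof of the normality statement.* By (F1) and Serre's criterion, normality means that all strata with $|J|=r-1$ consist of smooth points. This holds if $I=\emptyset$. In type A, by Corollary 2, it fails exactly when the characteristic polynomial is divisible by the square of a quadratic. This gives the stated list in type A.

In general, suppose some root $\delta$, of the same length as a root of $\Phi_I$, has coefficient at least $2$ at some $\alpha\in\Delta$. Take $J=\Delta\setminus\{\alpha\}$. Choose $w$ with $w\delta\in\Phi_I$, and let $v$ be minimal in $W_IwW_J$. Then $v^{-1}\Phi_I$ contains a root with the shape of $\delta$, which is incompatible with (a) and (b).

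Outside type A, such a $\delta$ exists for every nonempty $I$, except when $I$ is the short simple root in type B. In that case all short roots have coefficients at most $1$, so (a) and (b) hold whenever $|J|=r-1$. ∎

## 3. Proof of Theorem 3

### Tangent spaces

At the point (1), the $N$-stable members of the flag are the ideals $V_i=(t^{n-s_i})$. The space $\mathfrak g^Y\cap\mathfrak u_J$ consists of the $Z\in\mathbb C[t]/(t^n)$ with $ZV_i\subset V_{i-1}$ for all $i$. It has basis $t^M,\dots,t^{n-1}$.

The $i$-th component of $\ell(Z)$ is the coefficient of $b_{i,n_i-1}$ in $Zb_{i+1,0}$. This is $[t^{n_i+n_{i+1}-1}](Zu_{i+1}/u_i)$. So $\ell$ has matrix $C$, and Lemma 6 proves (a).

### A matrix model

From now on $H\subset\mathfrak{gl}_n$ is the space of matrices vanishing below the subdiagonal. Put $D(t)=\det(t-Y)$, and let $\mathcal N\subset H$ be the scheme defined by $D=t^n$.

The scheme $\{g\in GL_n:g^{-1}Ng\in H\}$ is a $B$-bundle over $\mathrm{Pet}_n$. It is also smooth over $\mathcal N$, by base change of the orbit map onto the open regular orbit of the nilpotent cone. Let $Y_0$ be the matrix of $N$ in the basis (1). Then the germ of $\mathrm{Pet}_n$ at that flag and the germ $(\mathcal N,Y_0)$ agree up to smooth factors. Smooth factors only add polynomial variables to the ring of the tangent cone. They do not affect its multiplicity, $h$-polynomial or Cohen–Macaulayness.

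For a permutation flag, the diagonal blocks of $Y_0$ are nilpotent companion matrices. Each block $(i,i+1)$ has a single $1$ in its top right corner, and the other blocks vanish. In this case let $\mathcal T\subset H$ be the affine subspace obtained by varying only

- the last column of each diagonal block, making it the companion matrix of a monic polynomial $A_i$ of degree $n_i$; and
- the entries $q_i=Y_{s_i+1,s_i}$.

Expanding the determinant shows that on $\mathcal T$ we have $D=D_k$, where
$$D_0=1,\qquad D_1=A_1,\qquad D_i=A_iD_{i-1}-q_{i-1}D_{i-2}.\tag{2}$$
This is the familiar presentation of the quantum cohomology of a partial flag variety. Its relation to $\mathrm{Pet}_n$ is due to Peterson and Rietsch [R03].

### The cell $(k,n-k)$

Take any point of this cell. For $Y\in H$, let $P,Q$ be the characteristic polynomials of the two diagonal blocks, and put $q=Y_{k+1,k}$. Then $D=PQ-q\Gamma$, where $\Gamma$ is a cofactor up to sign.

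At $Y=Y_0$ and $t=0$, the value of $\Gamma$ is, up to sign, the $(k,k+1)$ entry of $\operatorname{adj}Y_0=\pm Y_0^{n-1}$. It is nonzero because $t^{n-1}b_{2,0}=b_{1,k-1}$. Put $F=PQ/\Gamma$. Near $Y_0$, the ideal of $\mathcal N$ is generated by $F(0)-q$ and the coefficients of $t,\dots,t^{n-1}$ in $F$.

By (F4), $F$ is a monic polynomial of degree $n$ in a coordinate $\tau(t,Y)$. After a translation we may assume $\tau(0,Y)=0$. Let $\tilde P,\tilde Q$ be the Weierstrass polynomials of $P,Q$ in $\tau$. Uniqueness in the preparation theorem gives $F=\tilde P\tilde Q$.

For any $j$, the ideal generated by the first $j$ Taylor coefficients of a series is unchanged by multiplication by a unit, and by a coordinate change fixing $0$. This has two consequences.

First, the nonleading coefficients of $\tilde P,\tilde Q$ span the same subspace of $T^*_{Y_0}H$ as those of $P,Q$. The latter $n$ differentials and $dq$ are independent, because the diagonal blocks of $Y_0$ are regular. Since $d(F(0)-q)=-dq$, the nonleading coefficients of $\tilde P,\tilde Q$ and the function $F(0)-q$ are part of a coordinate system.

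Second, applying the same fact to $F-F(0)$, the equations of $\mathcal N$ say that $F(0)-q=0$ and that $\tilde P\tilde Q-\tau^n$ is constant in $\tau$.

Thus $(\mathcal N,Y_0)$ is the product of a smooth germ and the germ at $(t^k,t^{n-k})$ of the curve
$$\mathcal C=\{(P,Q)\text{ monic of degrees }k,\ n-k:\ PQ=t^n-c\text{ for some }c\}.$$

The curve $\mathcal C$ is finite and flat over the $c$-line, and étale over $c\neq0$. So it is reduced. As in [R01], its branches correspond to the rotation orbits of $k$-subsets $E\subset\mu_n$, through
$$s\longmapsto P=\prod_{\zeta\in E}(t-s\zeta).$$
This map has degree $|\operatorname{Stab}E|$ onto its branch. The coefficients of $Q$ are polynomials in those of $P$. So by Newton's identities the maximal ideal pulls back to $(s^{\nu(E)})$, where $\nu(E)$ is the minimum appearing in (b).

The branch therefore has multiplicity $\nu(E)/|\operatorname{Stab}E|$. The orbit of $E$ has $n/|\operatorname{Stab}E|$ elements. Summing over the branches gives the formula.

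### The cell $(1,n-2,1)$

The units of $\mathbb C[t]/(t^n)$ act on $\mathrm{Pet}_n$, transitively on this cell. So it suffices to treat the permutation flag. On $\mathcal T$,
$$D=(t-x)A_2(t-y)-q_1(t-y)-q_2(t-x).$$
The coefficients of $t,\dots,t^{n-1}$ in $D$ have independent differentials, even on $\mathcal T$. They define a smooth germ in $H$, in which $\mathcal N$ is the hypersurface $D(0)=0$.

The intersection of this smooth germ with $\mathcal T$ has coordinates $x,y,q_1$. On it, $D(0)=q_1(y-x)$ plus terms of order at least $3$. So the multiplicity is at most $2$. The point is singular by Corollary 2, which completes the proof of Theorem 3. ∎

### Two questions of Insko and Yong

The $h$-polynomial is the numerator of the Hilbert series of the tangent cone. Its linear coefficient is the dimension of the tangent space minus that of the variety.

*It is not constant on cells* (cf. [IY, Question 6.1]). On the cell $(2,2,2)$ of $\mathrm{Pet}_6$, write $u_i=1+c_it$. The rows of $C$ are $(c_2-c_1,1,0,0)$ and $(c_3-c_2,1,0,0)$. The linear coefficient is therefore $3$ if $c_1+c_3=2c_2$, and $2$ otherwise.

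*It need not be log-concave* (cf. [IY, Question 6.5]). For the cell $(3,4)$ of $\mathrm{Pet}_7$, write $P=t^3-e_1t^2+e_2t-e_3$. The curve $\mathcal C\subset\mathbb C^3$ is defined by the complete symmetric functions of degrees $5$ and $6$ in the roots of $P$. Their lowest-order terms are the independent quadrics $-2e_2e_3$ and $e_3^2$, which therefore generate the ideal of the tangent cone in degrees at most $3$. The Hilbert function begins $1,3,4,5$, so the coefficients of $h$ begin $1,2,1,1$.

## 4. Proof of Theorem 4

We show that Cohen–Macaulayness would force a certain rational function on the blow-up to be regular. Its values on three curves then give a contradiction.

Write $n=d-1+\epsilon$, with $d\ge14$ even and $\epsilon\in\{0,1\}$. The composition is $(3,1,d-5)$, followed by a part $1$ if $\epsilon=1$. We work on $\mathcal N$ at the matrix $Y_0$ of the permutation flag.

Put $x=Y_{44}$. If $\epsilon=1$, put $y=Y_{nn}$. If $\epsilon=0$, put $y=q_3=0$. Let $\theta_1,\dots,\theta_m$ be the coordinates of $Y-Y_0\in H$ whose vanishing defines $\mathcal T$. Then $\dim H=m+n+2+\epsilon$.

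For $Y\in H$, let $P$ and $Q$ be the principal minors of $t-Y$ on the indices $1,\dots,4$ and $4,\dots,n$ respectively. Write
$$P=t^4-e_1t^3+e_2t^2-e_3t+e_4 .$$
By block triangularity, $PQ-(t-x)D$ vanishes when $q_1=0$ and when $q_2=0$. So, with $c=-q_1q_2$,
$$PQ=(t-x)D-c\,\Gamma\tag{3}$$
for some polynomial $\Gamma(t,Y)$. On $\mathcal T$, formula (2) gives $P=(t-x)A_1-q_1$ and $\Gamma=(t-y)^\epsilon$.

Let $\mathcal B$ be the $e_2$-chart of the blow-up of $\mathcal N$ at $Y_0$. It is the scheme-theoretic closure of $\mathcal N\cap\{e_2\ne0\}$ in the affine space with coordinates $\big(e_2,(Y-Y_0)/e_2\big)$. Its Cartier divisor $e_2=0$ is an open subscheme of the projectivized tangent cone.

### Step 1. A unique limiting direction

Put $\eta=\max(|x|,|y|,|\theta_1|,\dots,|\theta_m|)$.

**Lemma 8.** Let $Y$ run through a sequence in $\mathcal N$ with
$$0\ne e_2\to0,\qquad Y-Y_0=O(e_2),\qquad \eta=o(e_2).$$
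Then $(Y-Y_0)/e_2$ converges to a vector $\xi$ that does not depend on the sequence. If $\eta=0$ throughout, then eventually $P=(t^2-a^2)(t^2-b^2)$ with $a^d=b^d=c\ne0$.

*Proof.* It suffices to prove both assertions for some subsequence of an arbitrary such sequence.

Let $t_0$ be a root of $P$ of largest modulus. Then $t_0\to0$ and $0<|e_2|\le6|t_0|^2$, so $\eta=o(t_0^2)$. Coefficientwise, $\Gamma=t^\epsilon+O(\eta)$. Evaluating (3) at $t_0$ gives $c=t_0^d(1+o(1))$. Choose $s$ with $s^d=c$. Then $e_2=O(s^2)$, and coefficientwise in $z$,
$$s^{-d-\epsilon}(PQ)(sz)=z^\epsilon(z^d-1)+O(\eta/s).$$

The polynomial $z^\epsilon(z^d-1)$ has simple roots. So, along a subsequence, the roots of $P$ are $s\zeta+O(\eta)$, where $\zeta$ runs over a fixed four-element set $E\subset\mu_d\cup\{0\}$. Hence
$$e_j=s^je_j(E)+O(\eta),$$
where $e_j(E)$ denotes the elementary symmetric function of $E$. From $e_1=O(e_2)=O(s^2)$ we get $e_1(E)=0$. From $\eta=o(e_2)$ we get $e_2(E)\ne0$, so $|e_2|\asymp|s|^2$.

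If $j$ complex numbers of modulus one have sum zero, then their $(j-1)$-st elementary symmetric function vanishes, by complex conjugation. The case $j=3$ shows that $0\notin E$. The case $j=4$ then gives $e_3(E)=0$. So $E$ consists of two antipodal pairs, which proves the last assertion of the lemma.

It follows that $e_1,e_3,e_4=o(e_2)$ and $|P(x)|\asymp|s|^4$. As a polynomial on $H$, $P(x)$ is divisible by $q_1$, and the quotient equals $-1$ at $Y_0$. Thus $|q_1|\asymp|s|^4$ and $|q_2|\asymp|s|^{d-4}$. Both are $o(e_2)$.

Let $\xi$ be a subsequential limit of $(Y-Y_0)/e_2$. It is tangent to $\mathcal T$, it is killed by $dx,dy,dq_1,dq_2$ and $dD$, and $dP(\xi)=t^2$. By (2),
$$t\,dA_1(\xi)=t^2,\qquad t^{n-3}dA_1(\xi)+t^{4+\epsilon}dA_3(\xi)-t^4dq_3(\xi)=0 .$$
Therefore $dA_1(\xi)=t$, $dq_3(\xi)=0$ and $dA_3(\xi)=-t^{d-7}$. This determines $\xi$. ∎

### Step 2. Three curves through that direction

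For $(e,w)\in\mathbb C^2$, put $P=t^4+et^2+ew$, and let $Q_0$ be the quotient on dividing $t^d$ by $P$. Define $Y(e,w)\in\mathcal T$ by
$$x=y=q_3=0,\qquad tA_1-q_1=P,\qquad tA_3-q_2=Q_0 .$$
Every entry of $Y(e,w)-Y_0$ is divisible by $e$. So
$$\Lambda(e,w)=\big(e,\ (Y(e,w)-Y_0)/e\big)$$
is a polynomial map on $\mathbb C^2$.

Let $\rho\in\mu_{d/2}\setminus\{\pm1\}$ and $\kappa=\rho/(1+\rho)^2$. On the line $w=\kappa e$, write $e=-(1+\rho)b^2$. Then $P=(t^2-\rho b^2)(t^2-b^2)$ divides $t^d-b^d$. Hence $tD_3=PQ_0-q_1q_2=t^d$, and so $D=t^n$.

Thus $\Lambda$ maps this line into $\mathcal B$. By Lemma 8, $\Lambda(0,0)$ is the point $p_0=(0,\xi)$. Since $1/\kappa=2+\rho+\rho^{-1}$ and $d/2\ge7$, there are at least three distinct values of $\kappa$.

### Step 3. A regular sequence

Suppose now that the tangent cone is Cohen–Macaulay. Then so is its projectivization, and hence so is $\mathcal O_{\mathcal B,p_0}$. This ring has dimension at least $\dim H-n=m+2+\epsilon$.

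Consider the $m+2+\epsilon$ functions
$$\theta_1/e_2,\ \dots,\ \theta_m/e_2,\qquad y/e_2\ \ (\text{only if }\epsilon=1),\qquad u=x/e_2,\qquad e_2 .$$
The locus $e_2\ne0$ is dense in $\mathcal B$, also in the classical topology. So by Lemma 8 their only common zero on $\mathcal B$ is $p_0$. They form a system of parameters, and hence a regular sequence.

Let $\Sigma\subset\mathcal B$ be the subscheme defined by all of them except $u$ and $e_2$. Then $u^3,e_2$ is a regular sequence in $\mathcal O_{\Sigma,p_0}$.

### Step 4. A local expansion

Let $p\ne p_0$ be a point of $\Sigma$ with $u=0$, sufficiently close to $p_0$. Then $e_2(p)\ne0$, and near $p$ the scheme $\Sigma$ is $\mathcal N\cap\mathcal T\cap\{y=0\}$. By Lemma 8, at $p$ we have $P=(t^2-a^2)(t^2-b^2)$ with $a^d=b^d=c\ne0$.

If $\epsilon=1$, then $D=tD_3-q_3P$ on $\mathcal T\cap\{y=0\}$, and $P(0)$ is a unit near $p$. So for either value of $\epsilon$, the equation $D=t^n$ is locally equivalent to $q_3=0$ and $D_3=t^{d-1}$.

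Put $Q_0=(t-x)A_3-q_2$. We may use $(x,P,Q_0)$ as coordinates in place of $(x,A_1,q_1,A_3,q_2)$. Since $PQ_0=(t-x)D_3-c$, near $p$ the scheme $\Sigma$ is the scheme of factorizations
$$PQ_0=t^{d-1}(t-x)-c .$$
At $p$ the right side has simple roots. Hence $\Sigma$ is smooth at $p$, with local coordinates $(x,c)$.

Let $\psi(z)$ be the series with $\psi(0)=1$ and $\psi^{d-1}(\psi-z)=1$. Inverting $z=\psi-\psi^{1-d}$ gives
$$\psi=1+\frac zd+\frac{d-1}{2d^2}z^2+\psi_3z^3+\cdots,\qquad \psi_3=\frac{(d-1)(d-2)}{3d^3}\ne0 .$$
Near $p$, the roots of $P$ are $\tau\psi(x/\tau)$ for $\tau=\pm a,\pm b$, where $a,b$ are now local branches of $c^{1/d}$. Adding them gives
$$e_1-\frac{4x}d=2\psi_3\,(a^{-2}+b^{-2})\,x^3+O(x^5).\tag{4}$$

### Step 5. The contradiction

The function $\varphi=(e_1-4x/d)/e_2$ is regular on $\mathcal B$. By (4), its class in $\mathcal O_\Sigma/(u^3)$ vanishes on a punctured neighbourhood of $p_0$. So its germ at $p_0$ is killed by a power of $e_2$. By Step 3 that germ is zero. Thus $\varphi=u^3F$ for some $F\in\mathcal O_{\Sigma,p_0}$.

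At the points $p$ of Step 4 we have $a^{-2}+b^{-2}=-e_2/e_4$. So (4) gives $F(p)=-2\psi_3e_2^3/e_4$. On the curves of Step 2 this reads
$$F(\Lambda(e,\kappa e))=-2\psi_3\,e/\kappa .$$

Extend $F$ to a function on the ambient affine space near $p_0$. Then $F\circ\Lambda$ is a power series in $(e,w)$. Let $\lambda e+\mu w$ be its linear part. Restricting to the line $w=\kappa e$ gives
$$\mu\kappa^2+\lambda\kappa+2\psi_3=0$$
for at least three distinct values of $\kappa$. This is impossible because $\psi_3\ne0$. So the tangent cone is not Cohen–Macaulay. ∎
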